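\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pd}{pd}
\newcommand{\A}{\mathscr A}
\newcommand{\Ab}{\overline{\mathscr A}}
\newcommand{\T}{\mathscr T}
\newcommand{\Tb}{\overline{\mathscr T}}
\newcommand{\W}{\mathscr W}
\newcommand{\Der}{\mathscr D}
\newcommand{\D}{\mathsf D}
\newcommand{\Dia}{\mathsf{Dia}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Cat}{\mathsf{Cat}}
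\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\mathbf k}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Lo}{\otimes^{\mathbb L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}

\title{The largest domain of the derivator of a dg-category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genovese and Sava proved that the quasi-functors into a pretriangulated dg-category form a stable derivator on finite direct categories, and on all small categories when the dg-category is homotopically complete and cocomplete. We show that every pretriangulated dg-category has a largest domain on which it defines a derivator, and we compute this domain in all cases. Either it is given by a cardinality bound, or it consists of finite categories and is governed by the global dimensions of their category algebras. The main step shows that, in an idempotent complete pretriangulated dg-category, a single finite shape of infinite cohomological dimension at a prime produces the homotopy limits and colimits of all finite shapes at that prime.
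\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{triangulated category} does not remember enough to have functorial homotopy limits and colimits. Two common remedies are to enrich it to a \emph{dg-category}, or to extend it to a \emph{derivator}, which records the categories of coherent diagrams of various shapes. The second remedy involves the choice of a \emph{domain}, the class of shapes that are allowed. Unbounded derived categories of rings allow all small shapes. Bounded derived categories, perfect complexes and stable categories of finite-dimensional modules do not, and it is natural to ask exactly which shapes they allow.

Genovese and Sava \cite{GS} associate to a dg-category $\A$ over a commutative ring $\kk$ the prederivator of quasi-functors
\[
\Der_\A\colon I\longmapsto \D^{\mathrm{qf}}(\kk[I],\A).
\]
Their main theorem says that $\Der_\A$ is a strong and stable derivator on $\Cat$ if $\A$ is homotopically complete and cocomplete \cite[Theorem~5.4]{GS}. This hypothesis means that $\A$ is pretriangulated and $H^0(\A)$ has all small products and coproducts \cite[Proposition~4.13]{GS}. For an arbitrary pretriangulated $\A$ they obtain a derivator on finite direct categories \cite[Theorem~5.15]{GS}. Sufficient conditions of the same two kinds are known for model categories \cite{Ci1}, exact categories \cite{Ke}, derivable categories \cite{Ci2} and $\infty$-categories \cite{GPS,Le}. The closest work on individual weights is Imamura's study of absolute homotopy limits in dg-categories \cite{Im}.

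In this paper we replace the two sufficient conditions by a criterion that is necessary and sufficient, for every pretriangulated dg-category and every domain. Domains are understood as in Definition~\ref{def:domain}, which is modelled on Groth's diagram categories \cite{Gr}.

Two invariants enter. Let $\kappa(\A)$ be the least cardinality of a small family in $H^0(\A)$ that lacks a product or a coproduct, and put $\kappa(\A)=\infty$ if there is none. Next, identify $\Spec\Z$ with the set of primes together with $0$, and put $\F_0=\Q$. For a prime $p$ let $T_p=BC_p$ be the cyclic group of order $p$, viewed as a category. Let $T_0$ be the twisted arrow category of the three-element monoid $\langle a\mid a^3=a^2\rangle$. Let $S(\A)$ be the set of those $p\in\Spec\Z$ for which $\A$ lacks some homotopy limit of shape $T_p$ or some homotopy colimit of shape $T_p\op$. We write $\Ab$ for the idempotent completion of $\A$.

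\begin{theorem*}[see Theorem~\ref{thm:main}]
Let $\A$ be a pretriangulated dg-category. There is a domain $\Dom(\A)$ such that $\Der_\A$ is a derivator on a domain $\Dia$ if and only if $\Dia\subseteq\Dom(\A)$. This derivator is strong and stable. Up to equivalence, the members of $\Dom(\A)$ are the following.
\begin{enumerate}
\item If $\kappa(\A)>\aleph_0$: the small categories with fewer than $\kappa(\A)$ morphisms.
\item If $\kappa(\A)=\aleph_0$ and $\A$ is idempotent complete: the finite categories $I$ such that $\F_p[I]$ has finite global dimension for all $p\in S(\A)$.
\item If $\A$ is not idempotent complete: the members of $\Dom(\Ab)$ in which idempotents split and no automorphism has prime order $p\in S(\A)$. Here $\Ab$ falls under \textup{(2)}.
\end{enumerate}
\end{theorem*}

The case $\Dia=\Cat$ is the main theorem of \cite{GS} together with its converse. That the shapes in (1) are allowed is a standard argument. The substance of the theorem lies in the maximality and in cases (2) and (3).

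The key tool is Proposition~\ref{prop:key}. Starting from one weight of infinite projective dimension, it builds all finitely generated weights of the same characteristic. A special case is worth stating separately.

\begin{corollary*}[see Corollary~\ref{cor:charp}]
If a pretriangulated dg-category in characteristic $p>0$ has homotopy fixed points and homotopy orbits for all actions of $C_p$, then it defines a derivator on all finite categories.
\end{corollary*}

For a nonzero bounded derived category of an abelian category linear over a field $\kk$, the largest domain consists of the finite categories $I$ with $\gldim\kk[I]<\infty$ (Corollary~\ref{cor:small}). We also obtain the optimal form of \cite[Theorem~5.15]{GS}.

\begin{corollary*}[see Corollary~\ref{cor:universal}]
Let $\kk\neq0$. The largest domain on which every pretriangulated $\kk$-linear dg-category defines a derivator consists, up to equivalence, of the finite categories in which idempotents split, all automorphisms are identities, and the category algebra over each residue field of $\kk$ has finite global dimension. It contains all finite Reedy categories.
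\end{corollary*}

\begin{remark*}
Dg-categories are nonempty. They may be large, and are then regarded as small in a larger universe. We abbreviate the linearization $R[I]$ to $RI$. Left modules are covariant functors. Resolutions are indexed homologically, so $R[n]$ denotes $R$ placed in homological degree $n$. A finite category has finitely many morphisms, and $e$ is the terminal category.
\end{remark*}

\section{Derivators and their domains}

We use the axioms of \cite[\S2]{GS}. Thus (Der1) says that coproducts go to products, (Der2) that isomorphisms are detected pointwise, (Der3) that restriction functors have both adjoints, and (Der4) that these adjoints are computed by (co)limits over comma categories.

\begin{definition}\label{def:domain}
A \emph{domain} is a full sub-$2$-category $\Dia\subseteq\Cat$, closed under isomorphism, with the following properties.
\begin{itemize}
\item[(D1)] It contains the finite posets and is closed under opposites.
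\item[(D2)] It contains $u/j$ for every $u\colon I\to J$ in $\Dia$ and every $j\in J$.
\item[(D3)] It contains the total category of every Grothendieck fibration whose base and fibres lie in $\Dia$.
\end{itemize}
A prederivator is a \emph{derivator on $\Dia$} if the axioms hold for the categories and functors in $\Dia$.
\end{definition}

By duality, a domain also contains the categories $j/u$ and satisfies (D3) for opfibrations. It is therefore closed under finite products, finite coproducts, sieves, and categories of elements of functors to finite sets.

The \emph{twisted arrow category} $\Tw(I)$ is the category of elements of $I(-,-)\colon I\op\times I\to\mathsf{Set}$. Its objects are the morphisms $f$ of $I$, and its morphisms are the pairs $(h,g)\colon f\to gfh$. We have $\Tw(I\op)\cong\Tw(I)$, and the nerves of $\Tw(I)$ and $I$ are weakly equivalent \cite[\S1]{Qu}. We call a functor $v\colon K\to L$ \emph{initial} if every $v/l$ has contractible nerve.

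Part (2) of the next lemma is related to the spectral sequence of Pirashvili and Redondo \cite{PR}.

\begin{lemma}\label{lem:initial}\leavevmode
\begin{enumerate}
\item The target functor $\Tw(I)\to I$ is initial.
\item Let $\rho\colon E\to L$ be a fibration and $\beta\colon b\to b'$ a morphism of $L$. There is an initial functor $w\colon\Tw(E_{b'})\to\beta/\Tw(\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The comma category over $i$ is $\Tw(I/i)$, and $I/i$ has a terminal object.

(2) An object of $\beta/\Tw(\rho)$ is a triple $(\phi\colon s\to t,\alpha,\gamma)$ with $\rho\phi=\gamma\beta\alpha$. Choose cartesian lifts $c_x\colon\beta^*x\to x$ for $x\in E_{b'}$. Put
\[
w(f\colon x\to y)=(fc_x,1,1),\qquad w(h,g)=(\beta^*h,g).
\]
Fix $(\phi,\alpha,\gamma)$. Let $C$ be the category of factorizations $s\to z\to t$ of $\phi$ in which the first arrow lies over $\beta\alpha$ and the second over $\gamma$. Its morphisms are the compatible morphisms of $E_{b'}$. Composition with $c_x$ identifies the arrows $s\to\beta^*x$ over $\alpha$ with the arrows $s\to x$ over $\beta\alpha$. Hence an object of $w/(\phi,\alpha,\gamma)$ is a factorization $s\to x\to y\to t$ of $\phi$ over $(\beta\alpha,1,\gamma)$, that is, a morphism of $C$. This identifies $w/(\phi,\alpha,\gamma)$ with $\Tw(C)$. Finally, a cartesian lift $\gamma^*t\to t$ gives a terminal object of $C$.
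\end{proof}

\section{Dg-categories and quasi-functors}

From now on, $\A$ is a pretriangulated dg-category and $\kappa=\kappa(\A)$.

\subsection{Basics}\label{ss:basics}

Let $\D(I,\A)$ be the derived category of $I$-shaped diagrams of right dg-modules over $\A$. The assignment $I\mapsto\D(I,\A)$ is the derivator of a stable model category, so it is a strong and stable derivator on $\Cat$ \cite{Ci1,Gr}. We call it the \emph{ambient derivator}.

Let $\T\simeq H^0(\A)$ be the triangulated subcategory of $\D(\A)$ formed by the modules quasi-isomorphic to representable ones. By definition,
\[
\Der_\A(I)=\{X\in\D(I,\A): X_i\in\T\text{ for all }i\in I\}.
\]
The functors $\Hom(Y,-)$ with $Y\in\T$ jointly detect isomorphisms in $\D(\A)$. Hence a family has a product in $\T$ exactly when its product in $\D(\A)$ lies in $\T$. Colimits are handled by duality. Opposite quasi-functors \cite[\S3.3]{GS} give an equivalence of prederivators
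\begin{equation}\label{eq:duality}
\Der_{\A\op}(I)\simeq\Der_\A(I\op)\op .
\end{equation}

Let $\Tb$ be the closure of $\T$ under retracts in $\D(\A)$, and let $\Ab$ be the dg-category of h-projective modules in $\Tb$. We call $\A$ \emph{idempotent complete} if $\T=\Tb$. The ambient derivators of $\A$ and $\Ab$ are equivalent, so $\Der_{\Ab}(I)$ consists of the diagrams with values in $\Tb$. Idempotent completion commutes with opposites up to quasi-equivalence.

Put $\Gamma=\operatorname{coker}(K_0(\T)\to K_0(\Tb))$. Thomason's theorem \cite[Theorem~2.1]{Th} says that, for $Y\in\Tb$,
\begin{equation}\label{eq:thomason}
Y\in\T\iff [Y]=0\text{ in }\Gamma .
\end{equation}
Since $Y\oplus Y^{\N}\cong Y^{\N}$, the Eilenberg swindle gives
\begin{equation}\label{eq:swindle}
Y^{\N}\in\Tb\implies Y\in\T .
\end{equation}

\subsection{Admissible weights}

We use the weighted homotopy limits of \cite[\S4]{GS}, with weights defined over $\Z$. For a complex $W$ of left $\Z I$-modules and $X\in\D(I,\A)$, put
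\[
\{W,X\}=\mathbb R\!\Hom_{\Z I}(W,X)\in\D(\A).
\]
The constant weight $\Z_I$ gives $\holim_IX$.

\begin{definition}
A weight $W$ is \emph{admissible} if $\{W,X\}\in\T$ for all $X\in\Der_\A(I)$, and the corresponding statement holds for $\A\op$. We denote the class of admissible weights by $\W(I)=\W_\A(I)$. A small category $I$ is \emph{admissible} if $\Z_I\in\W(I)$.
\end{definition}

Thus $I$ is admissible when $\A$ has all homotopy limits of shape $I$ and all homotopy colimits of shape $I\op$. A set is admissible exactly when it has fewer than $\kappa$ elements, and
\[
S(\A)=\{p\in\Spec\Z: T_p\text{ is not admissible}\}.
\]

\begin{lemma}\label{lem:weights}\leavevmode
\begin{enumerate}
\item $\W(I)$ is a triangulated subcategory of the derived category of left $\Z I$-modules. It contains the modules $\Z I(i,-)$ and is closed under direct sums of fewer than $\kappa$ objects. It is thick if $\A$ is idempotent complete.
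\item Let $B$ be a complex of bimodules, contravariant in $I$ and covariant in $J$, with $B(i)\in\W(J)$ for all $i\in I$. If $W\in\W(I)$, then $B\Lo_IW\in\W(J)$.
\item $\W_\A(I)\subseteq\W_{\Ab}(I)$.
\item If $\A$ is not idempotent complete, then $\kappa(\A)=\kappa(\Ab)=\aleph_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $\{-,X\}$ is exact, sends sums to products, and sends $\Z I(i,-)$ to $X_i$.

(2) For $X\in\Der_\A(J)$, the diagram $i\mapsto\{B(i),X\}$ lies in $\Der_\A(I)$. The tensor-hom adjunction gives $\{B\Lo_IW,X\}\cong\{W,\{B,X\}\}$. The same applies to $\A\op$.

(3) If $X$ has values in $\Tb$, then $X\oplus X[1]$ has values in $\T$ by \eqref{eq:thomason}.

(4) By (3), $\aleph_0\le\kappa(\A)\le\kappa(\Ab)$. If $\kappa(\Ab)>\aleph_0$, then $\T=\Tb$ by \eqref{eq:swindle}.
\end{proof}

For a complex $F$, let $F_{\le n}$ be the subcomplex of terms of homological degree at most $n$, and put $F_{\ge n}=F/F_{\le n-1}$. There is an exact telescope sequence
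\begin{equation}\label{eq:telescope}
0\to\bigoplus_{n\ge0}F_{\le n}\to\bigoplus_{n\ge0}F_{\le n}\to F\to0 .
\end{equation}

\begin{lemma}\label{lem:shapes}
Let $v\colon K\to L$ be a functor between small categories.
\begin{enumerate}
\item If $v$ is initial and $K$ is admissible, then $L$ is admissible.
\item If $L$ and all the categories $l/v$ are admissible, then $K$ is admissible.
\item Finite direct categories are admissible. If $\kappa>\aleph_0$, so are all small categories with fewer than $\kappa$ morphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the cofinality theorem $\holim_LX\cong\holim_Kv^*X$. For (2), use $\holim_K\cong\holim_Lv_*$ and (Der4) in the ambient derivator.

For (3), let $F$ be the normalized bar resolution of $\Z_I$. Its $n$-th term is a sum of representables indexed by the chains of $n$ composable non-identity arrows. If $I$ is finite direct, then $F$ is a bounded complex of finite sums of representables. In the second case each $F_{\le n}$ is admissible, and we apply \eqref{eq:telescope}.
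\end{proof}

Part (2), applied to maps of sets, shows that $\kappa$ is regular unless $\kappa=\infty$.

\begin{proposition}\label{prop:criterion}
$\Der_\A$ is a derivator on a domain $\Dia$ if and only if every member of $\Dia$ is admissible. In that case it is strong and stable.
\end{proposition}

\begin{proof}
Suppose that $\Der_\A$ is a derivator on $\Dia$. Let $I\in\Dia$, and let $Y\in\T$ be the limit of $X\in\Der_\A(I)$ in this derivator. The counit gives a map $Y\to\holim_IX$ in $\D(\A)$. It is inverted by $\Hom(Z,-)$ for every $Z\in\T$, so it is invertible. By \eqref{eq:duality} the same holds for $\A\op$. Hence $I$ is admissible.

Conversely, suppose that all members of $\Dia$ are admissible. Since $\Der_\A$ is a full subprederivator of the ambient derivator defined by a pointwise condition, it inherits (Der1), (Der2) and strongness. Ambient right Kan extensions along functors in $\Dia$ preserve $\Der_\A$, by the pointwise formula and (D2). This proves (Der3) and (Der4) for right Kan extensions. The same argument for $\A\op$, together with \eqref{eq:duality}, proves them for left Kan extensions.

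Finally, $\T$ contains $0$ and is closed under ambient homotopy pushouts and pullbacks. So a square in $\Der_\A$ is cartesian or cocartesian exactly when it is so in the ambient derivator. This gives stability.
\end{proof}

\section{Homotopy (co)limits over finite categories}

In this section $I$ and $J$ are finite, and we identify linear functors on them with modules over their category algebras. A \emph{lattice} is a $\Z I$-module whose values are finitely generated free abelian groups. For a lattice $W$, put
\[
\Sing W=\{p\in\Spec\Z:\ \pd_{\F_pI}(\F_p\otimes W)=\infty\}.
\]

\subsection{Homological dimensions}

We begin with a standard fact. Let $\Omega^d$ be the $d$-th syzygy of a lattice $W$ in a resolution by finitely generated projectives.

\begin{lemma}\label{lem:sing}\leavevmode
\begin{enumerate}
\item If $\Sing W\ne\Spec\Z$, then $0\notin\Sing W$. Moreover, for some $d\ge0$ and $m\ge1$, multiplication by $m$ on $\Omega^d$ factors through a finitely generated projective.
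\item If $R\subseteq\Q$ is a subring and $\Sing W\cap\Spec R=\emptyset$, then $\pd_{RI}(R\otimes W)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The abelian group $A_d=\Ext^1_{\Z I}(\Omega^d,\Omega^{d+1})$ is finitely generated. For $R\subseteq\Q$ we have $\pd(R\otimes W)\le d$ if and only if $R\otimes A_d=0$. If $p$ is prime and $\pd_{\F_pI}(W/p)\le d$, then
\[
\Ext^1_{\Z I}(\Omega^d,\Omega^{d+1}/p)=\Ext^1_{\F_pI}(\Omega^d/p,\Omega^{d+1}/p)=0 .
\]
Hence $A_d=pA_d$, so $A_d$ is finite of order prime to $p$.

Under the hypothesis of (1), some $A_d$ is therefore finite, and its order $m$ has the required property. In (2), take such $d$ and $m$. Then $\Z[1/m]\otimes A_{d'}=0$ for all $d'\ge d$. For large $d'$, the order of $A_{d'}$ is also prime to each prime divisor of $m$ that lies in $\Spec R$. Thus $R\otimes A_{d'}=0$.
\end{proof}

\begin{lemma}\label{lem:elements}
Let $\F$ be a field and $d\ge1$. Let $\Phi\colon I\to\mathsf{Set}$ be a functor whose values have at most $d$ elements, with category of elements $q\colon E\to I$. Then
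\[
\gldim\F E\le\gldim\F I+d-1 .
\]
\end{lemma}

\begin{proof}
Put $g=\gldim\F I$. The left adjoint of $q^*$ is given by $(q_!M)(i)=\bigoplus_{x\in\Phi(i)}M(i,x)$ and is exact. Hence $q^*$ preserves injectives, and every module in its image has injective dimension at most $g$.

Let $E_n$ be the category of elements of $\Phi^n$. Call an $\F E_n$-module $M$ \emph{reduced} if $M(i,\mathbf y)=0$ whenever the tuple $\mathbf y$ has a repeated entry. For such $M$, define an $\F I$-module $\overline M$ and $\F E$-modules $M_1,\dots,M_n$ by
\[
\overline M(i)=\bigoplus_{\mathbf y}M(i,\mathbf y),\qquad
M_r(i,x)=\bigoplus_{\mathbf y:\,y_r=x}M(i,\mathbf y).
\]
Let $M'$ be the reduced $\F E_{n+1}$-module with $M'(i,\mathbf y,x)=M(i,\mathbf y)$ when the entries of $(\mathbf y,x)$ are distinct. It is a quotient of the pullback of $M$, since morphisms send tuples with a repeated entry to tuples with a repeated entry. Sorting the tuples $\mathbf y$ by whether and where they contain $x$ gives an exact sequence
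\[
0\to M_1\oplus\dots\oplus M_n\to q^*\overline M\to M'_{n+1}\to0 .
\]
For $n=d$ we have $M'=0$. By descending induction on $n$, each $M_r$ has injective dimension at most $g+d-n$. For $n=1$ every module is reduced, and $M_1=M$.
\end{proof}

Condition (3) below says that $I$ has finite cohomological dimension over $\F_p$ in the sense of Baues and Wirsching \cite{BW}.

\begin{proposition}\label{prop:gldim}
For $p\in\Spec\Z$, the following are equivalent:
\begin{enumerate}
\item $\gldim\F_pI<\infty$;
\item $\gldim\F_p\!\Tw(I)<\infty$;
\item $p\notin\Sing\Z_{\Tw(I)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Over a perfect field, global dimension is additive on tensor products of finite-dimensional algebras \cite{Au}. So (1) implies $\gldim\F_p(I\op\times I)<\infty$, and (2) follows from Lemma~\ref{lem:elements}. Clearly (2) implies (3).

Let $q\colon\Tw(I)\to I\op\times I$ be the projection. The functor $q_!$ is exact, preserves projectives, and sends the constant module to the diagonal bimodule. So under (3) the algebra $\F_pI$ has a finite projective resolution as a bimodule. Tensoring this resolution with an arbitrary module gives (1).
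\end{proof}

The rational algebra of the monoid $\langle a\mid a^3=a^2\rangle$ is $\Q\times\Q[a]/(a^2)$, which has infinite global dimension. Together with the cohomology of cyclic groups, this gives
\begin{equation}\label{eq:tests}
0\in\Sing\Z_{T_0},\qquad \Sing\Z_{T_p}=\{p\}\quad\text{for $p$ prime}.
\end{equation}

\subsection{The classification of admissible lattices}

In this subsection $\A$ is idempotent complete. For $Y\in\T$ and a prime $p$, let $Y/p$ be the cone of $p\colon Y\to Y$. By convention $Y/0=Y$. For $p\in\Spec\Z$, consider the following condition.
\begin{itemize}
\item[$(\ast_p)$] For every finite category $J$, every finitely generated $(\Z/p)J$-module lies in $\W(J)$.
\end{itemize}
Note that $(\ast_0)$ concerns all finitely generated $\Z J$-modules.

\begin{proposition}\label{prop:key}
Let $W\in\W(I)$ be a lattice and let $p\in\Sing W$.
\begin{enumerate}
\item For each $Y\in\T$, every countable family of shifts of $Y/p$ has a product and a coproduct in $\T$.
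\item Condition $(\ast_p)$ holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $R=\Z/p$, a principal ideal domain with fraction field $\F_p$. Let $M$ be the image of $RI$ in $\F_pI/\operatorname{rad}(\F_pI)$, regarded as a right $RI$-module. Its values are finitely generated free $R$-modules. Choose a resolution $P\to M$ by finitely generated projective right $RI$-modules, and put
\[
C=P\otimes_{RI}(R\otimes W).
\]
Since $W$ is a lattice, $C\cong M\Lo_IW$. The minimal projective resolution of $\F_p\otimes W$ is infinite, so
\[
\F_p\otimes_RH_n(C)=\Tor^{\F_pI}_n(\F_pI/\operatorname{rad},\ \F_p\otimes W)\ne0\qquad\text{for all }n\ge0 .
\]
A complex of finitely generated free $R$-modules is a direct sum of shifts of $R$ and of two-term complexes $R\to R$ with nonzero differential. It follows that $\bigoplus_{n\ge0}R[n]$ is a direct summand of the complex $C$.

(1) Lemma~\ref{lem:weights}(2) gives $C\in\W(e)$, hence $\bigoplus_{n\ge0}R[n]\in\W(e)$. This means that for every $Y\in\T$ both
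\[
\prod_{n\ge0}(Y/p)[-n]\qquad\text{and}\qquad\coprod_{n\ge0}(Y/p)[n]
\]
exist in $\T$. Let $Z$ be this coproduct. Since $R$ is a retract of $R\Lo_\Z R$, the object $Y/p$ is a retract of $(Y/p)/p$. So $(Y/p)[n]$ is a retract of $Z/p$ for each $n\ge0$.

Given integers $d_t$ for $t\in\N$, choose distinct $m_t\ge0$ with $m_t+d_t\ge0$. Then $(Y/p)[d_t]$ is a retract of $(Z/p)[-m_t]$. Hence the product $\prod_t(Y/p)[d_t]$, formed in $\D(\A)$, is a retract of $\prod_{m\ge0}(Z/p)[-m]\in\T$. Applying this argument to $\A\op$ gives the coproducts.

(2) By (1), the module $R^{(\N)}$ lies in $\W(e)$. By Lemma~\ref{lem:weights}, the finite sum $\bigoplus_{j\in J}\Z J(j,-)\otimes R^{(\N)}$ lies in $\W(J)$. Therefore so does every countably generated projective $RJ$-module.

Let $N$ be a finitely generated $RJ$-module, and let $F\to N$ be a resolution by finitely generated projectives. Define complexes of bimodules
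\[
B_n=(P\otimes_RF_{\le n})_{\ge n},\qquad B=\bigoplus_{n\ge0}B_n[-n].
\]
We claim that $B(i)\in\W(J)$ for each $i\in I$. As $M(i)$ is free, $P(i)\cong M(i)\oplus D$ for a contractible complex $D$. Thus
\[
B_n(i)\cong (M(i)\otimes_RF_n)[n]\ \oplus\ (D\otimes_RF_{\le n})_{\ge n}.
\]
The complex $D\otimes_RF_{\le n}$ is a contractible complex of finitely generated projectives. So its truncation has homology only in degree $n$, and that homology is finitely generated projective. It follows that $B(i)$ is quasi-isomorphic to a countably generated projective $RJ$-module, which proves the claim.

By Lemma~\ref{lem:weights}(2), $B\Lo_IW\in\W(J)$. Each $B_n$ is a bounded below complex of projective right $RI$-modules, so
\[
B\Lo_IW\cong\bigoplus_{n\ge0}(C\otimes_RF_{\le n})_{\ge n}[-n].
\]
The summand $R[n]$ of $C$ contributes the summand $F_{\le n}$ to the $n$-th term. Hence $\bigoplus_nF_{\le n}\in\W(J)$, and \eqref{eq:telescope} gives $N\in\W(J)$.
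\end{proof}

\begin{lemma}\label{lem:localglobal}
Let $W$ be a lattice. If $(\ast_p)$ holds for every $p\in\Sing W$, then $W\in\W(I)$.
\end{lemma}

\begin{proof}
We may assume that $0\notin\Sing W$. The module $W/p$ is admissible for every prime $p$: either $(\ast_p)$ applies, or $W/p$ is perfect over $\F_pI$ and hence over $\Z I$. So every integer $m\ge1$ acts invertibly on $W$ in the Verdier quotient of the derived category by $\W(I)$.

In this quotient $W\cong\Omega^d[d]$ for all $d$. By Lemma~\ref{lem:sing}(1), some $m\ge1$ acts on it as zero. Thus $W$ vanishes in the quotient. Since $\W(I)$ is thick, $W\in\W(I)$.
\end{proof}

\begin{theorem}\label{thm:lattices}
Let $\A$ be pretriangulated and idempotent complete. A lattice $W$ over a finite category is admissible if and only if $\Sing W\cap S(\A)=\emptyset$. Moreover, $p\notin S(\A)$ if and only if $(\ast_p)$ holds.
\end{theorem}

\begin{proof}
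If $T_p$ is admissible, then $(\ast_p)$ holds by \eqref{eq:tests} and Proposition~\ref{prop:key}. Conversely, $(\ast_p)$ implies that $T_p$ is admissible. This is immediate for $p=0$, and follows from \eqref{eq:tests} and Lemma~\ref{lem:localglobal} for $p$ prime. This proves the second assertion. The first then follows from Proposition~\ref{prop:key} and Lemma~\ref{lem:localglobal}.
\end{proof}

\section{The domain of the derivator associated to a dg-category}

\subsection{The main result}

Let $\Dom(\A)$ be the class of small categories $I$ such that $\Tw(I)$ and all the sets $I(i,j)$ are admissible. It is closed under equivalence of categories.

\begin{theorem}\label{thm:main}
Let $\A$ be a pretriangulated dg-category. Then $\Dom(\A)$ is a domain, and $\Der_\A$ is a derivator on a domain $\Dia$ if and only if $\Dia\subseteq\Dom(\A)$. In that case it is strong and stable. Exactly one of the following holds.
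\begin{enumerate}
\item $\kappa(\A)>\aleph_0$. Then $\Dom(\A)$ consists of the small categories equivalent to one with fewer than $\kappa(\A)$ morphisms.
\item $\kappa(\A)=\aleph_0$ and $\A$ is idempotent complete. Then $\Dom(\A)$ consists of the small categories equivalent to a finite category $I$ with $\gldim\F_pI<\infty$ for all $p\in S(\A)$.
\item $\A$ is not idempotent complete. Then $\Dom(\A)$ consists of the small categories equivalent to a finite category $I$ such that
\begin{enumerate}
\item $\gldim\F_pI<\infty$ for all $p\in S(\Ab)$;
\item idempotents split in $I$;
\item no automorphism in $I$ has prime order $p\in S(\A)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
Maximality refers to Definition~\ref{def:domain}, and its proof uses (D3). For idempotent complete $\A$, Theorem~\ref{thm:lattices} also decides the admissibility of each individual finite shape, with no closure axioms.
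\end{remark}

\subsection{The proof of Theorem~\ref{thm:main}}

The three cases are exhaustive and mutually exclusive by Lemma~\ref{lem:weights}(4).

\subsubsection{Existence of the largest domain}

Axiom (D1) holds for $\Dom(\A)$ because $\Tw(I\op)\cong\Tw(I)$ and $\Tw$ preserves finite posets.

For (D3), let $\rho\colon E\to L$ be a fibration with base and fibres in $\Dom(\A)$. By Lemmas~\ref{lem:initial}(2) and~\ref{lem:shapes}(1), each $\beta/\Tw(\rho)$ is admissible. So $\Tw(E)$ is admissible by Lemma~\ref{lem:shapes}(2). The same lemma applies to the map of sets $E(s,t)\to L(\rho s,\rho t)$, whose fibres are the sets $E_{\rho s}(s,\beta^*t)$. Hence $E\in\Dom(\A)$.

Axiom (D2) follows from (D3). Indeed, $u/j\to I$ is a fibration with discrete fibres $J(u(i),j)$, and admissible sets lie in $\Dom(\A)$.

Every member of $\Dom(\A)$ is admissible by Lemmas~\ref{lem:initial}(1) and~\ref{lem:shapes}(1). By Proposition~\ref{prop:criterion}, $\Der_\A$ is a strong and stable derivator on every domain contained in $\Dom(\A)$.

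Conversely, let $\Der_\A$ be a derivator on $\Dia$, and let $I\in\Dia$. The set $I(i,j)$ is the comma category of $i\colon e\to I$ over $j$, so it lies in $\Dia$. Then $\Tw(I)\in\Dia$, since it is opfibred over $I\op\times I$ with these sets as fibres. Proposition~\ref{prop:criterion} now gives $I\in\Dom(\A)$.

\subsubsection{The idempotent complete cases}

\begin{lemma}\label{lem:size}
If $\A$ is idempotent complete, then every $I\in\Dom(\A)$ has a skeleton with fewer than $\kappa$ morphisms.
\end{lemma}

\begin{proof}
We may assume that $\kappa\ne\infty$. The hom-sets of $I$ have fewer than $\kappa$ elements and $\kappa$ is regular. So it suffices to rule out a family $(x_\alpha)_{\alpha\in J}$ of pairwise non-isomorphic objects indexed by a set $J$ of cardinality $\kappa$.

Given such a family, let $K_\alpha\subseteq\Tw(I)$ be the sieve of objects that admit a morphism to $1_{x_\alpha}$. If $f\colon y\to z$ lies in $K_\alpha$, then $x_\alpha$ is a retract of $y$. A retract of $y$ is determined up to isomorphism by an idempotent of $y$. So each $f$ lies in fewer than $\kappa$ of these sieves.

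Let $B_\alpha$ be the right $\Z\!\Tw(I)$-module that is constant with value $\Z$ on $K_\alpha$ and zero elsewhere. Regard $B=(B_\alpha)_\alpha$ as a bimodule, covariant in the discrete category $J$. Each $B(f)$ is a sum of fewer than $\kappa$ representables. Hence $B\Lo_{\Tw(I)}\Z_{\Tw(I)}\in\W(J)$ by Lemma~\ref{lem:weights}.

The value of this weight at $\alpha$ is the chain complex of the nerve of $K_\alpha$. As $K_\alpha$ is nonempty, that complex has $\Z$ as a retract. So $\Z_J\in\W(J)$, contrary to the definition of $\kappa$.
\end{proof}

If $\kappa>\aleph_0$ and $I$ has fewer than $\kappa$ morphisms, then so does $\Tw(I)$. Case (1) therefore follows from Lemmas~\ref{lem:size} and~\ref{lem:shapes}(3).

In case (2), Lemma~\ref{lem:size} reduces us to finite $I$. By Theorem~\ref{thm:lattices}, $\Tw(I)$ is admissible exactly when $\Sing\Z_{\Tw(I)}$ is disjoint from $S(\A)$. Proposition~\ref{prop:gldim} turns this into the stated condition.

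\subsubsection{Necessity in case (3)}

Suppose that $\A$ is not idempotent complete, and let $I\in\Dom(\A)$. By Lemma~\ref{lem:weights}(3) and (4), $I\in\Dom(\Ab)$ and $\Ab$ falls under case (2). So we may take $I$ finite, and (a) holds. We will use that, in a finite category, being a retract is a partial order on isomorphism classes of objects.

Suppose that (b) fails. Then the idempotent completion $\bar I$ has an object $y$ not isomorphic to an object of $I$. Let $W$ be the restriction of $\Z\bar I(y,-)$ to $I$, and let $q\colon E\to I$ be the category of elements of $\bar I(y,-)|_I$. Then $E\in\Dom(\A)$ and $\{W,X\}\cong\holim_Eq^*X$, so $W$ is admissible.

For $z\in\bar I$, divide $\Z\bar I(-,z)$ by the span of the morphisms that are not split epimorphisms, and then take coinvariants under $\Aut(z)$. The resulting right module $M_z$ has free values. It has rank one at $z$, and it vanishes at $z'$ unless $z$ is a retract of $z'$. The matrix of ranks is thus unitriangular. So some finite sum $M$ of complexes $M_z$ and $M_z[1]$ has Euler characteristic $1$ at $y$ and $0$ at all objects not isomorphic to $y$.

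Let $Y\in\Tb$. By \eqref{eq:thomason}, the $I$-shaped diagram $X=\Hom_\Z(M,Y)$ has values in $\T$. Hence $\{W,X\}\cong\Hom_\Z(M(y),Y)$ lies in $\T$. Its class in $\Gamma$ is $[Y]$, so $Y\in\T$. Thus $\T=\Tb$, a contradiction.

For (c), let $C\subseteq\Aut(x)$ be a subgroup of prime order $p$. In the category of elements of $I(x,-)/C$, let $E$ be the sieve of objects $(y,sC)$ with $s$ a monomorphism. Then $E\in\Dom(\A)$.

Choose a representative $s$ of each coset, with $1_x$ representing its own coset. A morphism $g\colon(y,sC)\to(y',s'C)$ satisfies $gs=s'c$ for a unique $c\in C$, and $g\mapsto c$ defines a functor $r\colon E\to BC$. It is left inverse to the inclusion $\iota\colon BC\to E$ at the object $(x,C)$. The category $\iota/(y,sC)$ is the contractible groupoid on the set $sC$, so $\iota$ is initial. Therefore $\holim_{BC}X\cong\holim_Er^*X$ for all $X$, both for $\A$ and for $\A\op$. So $BC$ is admissible, that is, $p\notin S(\A)$.

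\subsubsection{Sufficiency in case (3)}

The required homotopy limits exist in $\Tb$, and we must show that their classes in $\Gamma$ vanish.

\begin{lemma}\label{lem:torsion}
Let $\A$ be any pretriangulated dg-category. If $Y\in\Tb$ is killed by an integer $m\ge1$ with no prime factor in $S(\Ab)$, then $Y\in\T$. If $0\notin S(\Ab)$, then $\T=\Tb$.
\end{lemma}

\begin{proof}
The objects $Y\in\Tb$ with $Y^\N\in\Tb$ form a thick subcategory, which is contained in $\T$ by \eqref{eq:swindle}. By \eqref{eq:tests} and Proposition~\ref{prop:key}(1), it contains $Y/p$ for all $Y\in\Tb$ and $p\notin S(\Ab)$. Taking $p=0$ gives the second assertion. If $m$ kills $Y$, then $Y$ is a retract of the cone of $m$. This cone is an iterated extension of objects $Y/p$ with $p\mid m$.
\end{proof}

Write $G_0$ and $K_0$ for the Grothendieck groups of finitely generated modules and of finitely generated projective modules. We need two results of Swan on a finite group $G$ (\cite{Sw}; see also \cite{La} and \cite[\S39]{CR}). First, $G_0(\Z G)$ is a finitely generated abelian group. Second, it is generated by lattices induced from hyperelementary subgroups, and in particular by lattices induced from solvable subgroups. Both statements pass to the quotient $G_0(RG)$ for any subring $R\subseteq\Q$.

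The filtration in the next proof comes from the Clifford--Munn--Ponizovski\u{\i} theory of finite monoids \cite{St}.

\begin{lemma}\label{lem:K0}
Let $K$ be a finite skeletal category in which idempotents split, and put $G_x=\Aut(x)$. Let $R\subseteq\Q$ be a subring in which all $|G_x|$ are invertible. Suppose that every finitely generated $RK$-module has finite projective dimension. Then $G_0(RK)$ is generated by the modules $RK(x,-)\otimes_{RG_x}V$, with $x\in K$ and $V$ finitely generated projective.
\end{lemma}

\begin{proof}
The hypotheses give $K_0(RK)=G_0(RK)$ and $K_0(RG_x)=G_0(RG_x)$. Put $A=\bigoplus_xG_0(RG_x)$.

Let $\Delta_x$ be the quotient of $RK(x,-)$ by the span of the morphisms that are not split monomorphisms. Let $\nabla^x$ be the quotient of $RK(-,x)$ by the span of the morphisms that are not split epimorphisms. The values of both are free over $RG_x$. So we have homomorphisms $\alpha,\gamma\colon A\to G_0(RK)$ and $\beta\colon K_0(RK)\to A$ given by
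\[
\alpha[V]=[RK(x,-)\otimes_{RG_x}V],\quad
\gamma[V]=[\Delta_x\otimes_{RG_x}V],\quad
\beta[P]=([\nabla^x\otimes_{RK}P])_x ,
\]
where $V$ is taken projective in the formula for $\alpha$. We have $\nabla^x(x)=RG_x$, and $\nabla^x(y)=0$ unless $x$ is a retract of $y$. So $\beta\alpha$ is unitriangular, hence bijective.

It suffices to show that $\gamma$ is surjective. For then $\beta\gamma$ is a surjective endomorphism of a finitely generated abelian group, hence bijective. This forces $\gamma$, then $\beta$, and then $\alpha$ to be bijective.

List the objects as $x_1,\dots,x_r$ so that each comes after its proper retracts. We show by descending induction on $t$ that $[M]\in\operatorname{im}\gamma$ whenever $M$ vanishes on $x_1,\dots,x_{t-1}$. The case $t=r+1$ is trivial. Put $x=x_t$, and let $\mathfrak n\subseteq R\End(x)$ be the ideal spanned by the non-invertible endomorphisms.

In a sufficiently long product of non-invertible endomorphisms, two initial subproducts coincide, say $a=ab$ with $b$ non-invertible. The product then factors through an idempotent power of $b$, and so through a proper retract of $x$. Thus $\mathfrak n$ acts nilpotently on $M(x)$. Filtering $M$ by the submodules generated by the $\mathfrak n^jM(x)$, we may assume that $\mathfrak n$ kills $V=M(x)$.

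Let $L$ be the largest quotient of $RK(x,-)\otimes_{R\End(x)}V$ that vanishes on $x_1,\dots,x_{t-1}$. It maps to both $M$ and $\Delta_x\otimes_{RG_x}V$, and both maps are bijective at $x$. Their kernels and cokernels vanish on $x_1,\dots,x_t$. By induction, $[M]-\gamma[V]\in\operatorname{im}\gamma$.
\end{proof}

Now let $I$ be a finite category satisfying (a)--(c), and let $K$ be a skeleton of $\Tw(I)$. Then $K$ satisfies (a) by Proposition~\ref{prop:gldim}. It satisfies (b) because splittings of idempotents lift along the discrete opfibration $\Tw(I)\to I\op\times I$, and it satisfies (c) because this functor is faithful. We must show that $K$ is admissible. The hypotheses are the same for $\A$ and $\A\op$, so it suffices to show that $\holim_KX\in\T$ for a fixed $X\in\Der_\A(K)$.

By (a) and Theorem~\ref{thm:lattices}, all lattices lie in $\W_{\Ab}(K)$. Hence so do all finitely generated modules, and we obtain a homomorphism
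\[
\theta\colon G_0(\Z K)\to\Gamma,\qquad [W]\mapsto[\{W,X\}].
\]
By \eqref{eq:thomason}, it is enough to prove that $\theta=0$.

Let $R\subseteq\Q$ be obtained by inverting the primes outside $S(\Ab)$. Lemma~\ref{lem:torsion} gives $0\in S(\Ab)$, so $\Spec R=S(\Ab)$. By the localization sequence, the kernel of the surjection $G_0(\Z K)\to G_0(RK)$ is generated by modules killed by one of the inverted primes. Lemma~\ref{lem:torsion} shows that $\theta$ vanishes on these. So $\theta$ factors through $G_0(RK)$.

The hypotheses of Lemma~\ref{lem:K0} hold. Finiteness of projective dimensions follows from (a) and Lemma~\ref{lem:sing}(2). The group orders are invertible by (c), since $S(\Ab)\subseteq S(\A)$. By Lemma~\ref{lem:K0} and Swan's induction theorem, it remains to prove that $\theta[U]=0$ for
\[
U=\Z K(x,-)\otimes_{\Z H}V,
\]
where $H\subseteq G_x$ is solvable and $V$ is a $\Z H$-lattice.

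The category $BH$ is admissible for $\A$. This follows by induction on $|H|$ from (c) and Lemma~\ref{lem:shapes}(2), applied to a surjection $H\to C_p$. Put $U'=\Z K(x,-)\Lo_{\Z H}V$. Then
\[
\{U',X\}\cong\holim_{BH}\Hom_\Z(V,X_x)\in\T .
\]

We compare $U'$ and $U$ by a transfer argument. They are the derived and the ordinary coinvariants of $N=\Z K(x,-)\otimes V$ under the diagonal action of $H$. The norm and augmentation maps $\Z\to\Z H\to\Z$ induce maps $\tau\colon U'\to N$ and $\pi\colon N\to U'$ with $\pi\tau=|H|$. As $N$ is a module, $\tau$ factors as $\nu q$, where $q\colon U'\to H_0(U')=U$ is the truncation. Then $(\pi\nu)q=|H|$. Applying $H_0$ shows that also $q(\pi\nu)=|H|$.

It follows that the cone of $\{q,X\}\colon\{U,X\}\to\{U',X\}$ is killed by $|H|^2$. This cone lies in $\Tb$, hence in $\T$ by Lemma~\ref{lem:torsion}. Therefore $\{U,X\}\in\T$, which completes the proof of Theorem~\ref{thm:main}. \qed

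\section{Applications and examples}

We first record a simple fact.
\begin{equation}\label{eq:invertible}
\text{If a prime $p$ acts invertibly on $\T$, then $p\notin S(\Ab)$.}
\end{equation}
Indeed, $p$ then acts invertibly on $\D(\A)$ and $\D(\A\op)$. Weights killed by $p$ therefore give zero limits, so $(\ast_p)$ holds for $\Ab$.

\begin{corollary}\label{cor:charp}
Let $\A$ be a pretriangulated dg-category over an $\F_p$-algebra, with $p$ prime. If $BC_p$ is admissible, then $\A$ is idempotent complete and $\Der_\A$ is a strong and stable derivator on all finite categories.
\end{corollary}

\begin{proof}
We have $p\notin S(\Ab)$, so $\T=\Tb$ by Lemma~\ref{lem:torsion}. For a lattice $W$, the weight $W/p$ is admissible by Theorem~\ref{thm:lattices}. The object $\{W/p,X\}$ is the fibre of $p=0$ on $\{W,X\}$, so it has $\{W,X\}$ as a retract. Hence every lattice is admissible, and Proposition~\ref{prop:criterion} applies.
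\end{proof}

\begin{corollary}\label{cor:small}
Let $\A$ be pretriangulated and idempotent complete, with $\T\ne0$. Assume one of the following:
\begin{enumerate}
\item the hom-groups of $\T$ are countable, or are finite-dimensional over a field $\kk$;
\item for all $Y,Z\in\T$ we have $\Hom(Y,Z[n])=0$ for $n\ll0$.
\end{enumerate}
Then $\kappa(\A)=\aleph_0$, and $S(\A)$ consists of $0$ and the primes that do not act invertibly on $\T$. In particular, if $\kk$ is a field, then $\Dom(\A)$ consists of the categories equivalent to a finite category $I$ with $\gldim\kk I<\infty$.
\end{corollary}

\begin{proof}
Let $Y\ne0$. Under (1), the power $Y^\N$ does not exist in $\T$, because $\Hom(Y,Y^\N)=\End(Y)^\N$. Under (2), the product $\prod_{n\ge0}Y[n]$ does not exist in $\T$. So $\kappa=\aleph_0$. If $p\notin S(\A)$, then Proposition~\ref{prop:key}(1) forces $Y/p=0$ for all $Y$. Together with \eqref{eq:invertible}, this determines $S(\A)$.

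For the last assertion, the global dimension of a finite category algebra over a field depends only on the characteristic, since prime fields are perfect. If it is finite in some characteristic, then it is finite in characteristic $0$ by Lemma~\ref{lem:sing}(1). Now apply Theorem~\ref{thm:main}(2).
\end{proof}

Hypothesis (2) covers bounded derived categories of abelian categories and perfect complexes over any ring. Hypothesis (1) covers stable categories of finite-dimensional modules over finite-dimensional self-injective algebras.

\begin{corollary}\label{cor:universal}
Let $\kk\ne0$ and let $\Dia$ be a domain. The following are equivalent.
\begin{enumerate}
\item $\Der_\A$ is a derivator on $\Dia$ for every pretriangulated $\kk$-linear dg-category $\A$.
\item Every member of $\Dia$ is equivalent to a finite category $I$ in which idempotents split, all automorphisms are identities, and $\gldim\F I<\infty$ for every residue field $\F$ of $\kk$.
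\end{enumerate}
The categories described in \textup{(2)} form a domain, which contains all finite Reedy categories.
\end{corollary}

\begin{proof}
We show that the class in (2) is the intersection of the domains $\Dom(\A)$.

Let $I$ be as in (2), and let $\A$ be $\kk$-linear and pretriangulated. By \eqref{eq:invertible}, each prime in $S(\Ab)$ is the characteristic of a residue field of $\kk$. Also $\gldim\Q I<\infty$, as in the preceding proof. Hence $I\in\Dom(\A)$ in each case of Theorem~\ref{thm:main}.

Conversely, let $\F$ be a residue field of $\kk$. Let $\A$ consist of the bounded complexes of finite-dimensional $\overline\F$-vector spaces with Euler characteristic zero. It is not idempotent complete, and $\operatorname{char}\F\in S(\Ab)\subseteq S(\A)$ by Corollary~\ref{cor:small}. For a prime $p\ne\operatorname{char}\F$, let $\chi$ be a nontrivial character of $C_p$ over $\overline\F$. The diagram $\overline\F\oplus\chi[1]$ has values in $\T$, but its homotopy limit $\overline\F$ does not lie in $\T$. So $S(\A)$ contains every prime. Theorem~\ref{thm:main}(3) now shows that the members of $\Dom(\A)$ satisfy the conditions of (2) for the field $\F$.

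Finally, in a Reedy category all automorphisms are identities, and the Reedy factorization of an idempotent splits it. By Dalezios and \v S\v tov\'\i\v cek \cite{DS}, the algebra of a finite Reedy category over a field is quasi-hereditary, so it has finite global dimension.
\end{proof}

\begin{example}
All the domains in cases (1) and (2) of Theorem~\ref{thm:main} occur. Since $(\ast_0)$ implies $(\ast_p)$, the set $S(\A)$ in case (2) is empty or contains $0$. For a subring $R\subseteq\Q$, the dg-category of perfect complexes over $R$ has $S(\A)=\Spec R$ by Corollary~\ref{cor:small}.

For an infinite regular cardinal $\lambda$, let $\A$ consist of the $\lambda$-indexed families of h-projective complexes of abelian groups with fewer than $\lambda$ non-acyclic entries. Limits and colimits over categories with fewer than $\lambda$ objects exist and are computed entrywise. On the other hand, the $\lambda$ families with a single nonzero entry $\Z$ have no product. So $\kappa(\A)=\lambda$ and $S(\A)=\emptyset$. For $\lambda=\aleph_0$, the largest domain is that of all essentially finite categories. The derived dg-category of $\Z$ has $\kappa=\infty$.
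\end{example}

\begin{example}
The sets $S(\A)$ and $S(\Ab)$ in case (3) play different roles. Let $\A$ consist of the bounded complexes of finite-dimensional rational vector spaces with even Euler characteristic. Then $S(\Ab)=\{0\}$. The nontrivial irreducible rational representation of $C_p$ has dimension $p-1$, so taking invariants preserves parity exactly when $p$ is odd. Thus $S(\A)=\{0,2\}$. Up to equivalence, $\Dom(\A)$ consists of the finite categories $I$ with $\gldim\Q I<\infty$ in which idempotents split and all automorphism groups have odd order.
\end{example}

\end{document}
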